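# Absence of a Random First-Order Transition in Low-Dimensional $p$-Spin Glass Models: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the balanced $M$–$p$ spin glass with $p=4$ and any $M\ge3$, on a ring with fully connected or diluted power-law couplings and on the square lattice. Simulations of the diluted $M=4$ ring at decay exponent $\sigma=0.85$ showed no sign of the discontinuous one-step replica symmetry breaking (1RSB) transition of mean-field theory. At such a transition amorphous order appears while the spin-glass susceptibility $\chi_{\rm SG}$ stays finite. We prove that this cannot happen at any positive temperature when $3/4<\sigma<1$. The reason is the finite-volume inequality $Q(\ell)^2\le K\ell^{3-4\sigma}(1+\chi_{\rm SG})$ for the point-to-set correlation $Q(\ell)$. A version that involves only nonzero wave vectors excludes a stable 1RSB phase as well. We prove both exclusions also on the square lattice, where no Kauzmann transition of the random first-order type can therefore occur at $T>0$. The same inequality shows that the recently established RSB phase of the Ising ring in a random field has soft modes when $\sigma>3/4$. Transitions with a divergent susceptibility are not excluded.

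## I. Introduction

The random first-order transition (RFOT) theory of glasses [1] rests on mean-field $p$-spin and Potts models [2]. At the Kauzmann temperature $T_K$ of these models, the overlap within a state is already of order one, the spin-glass susceptibility is finite, and the phase that appears is a stable 1RSB phase. In finite dimensions the theory predicts a divergent point-to-set length, which is the size of the largest cavity whose interior is pinned by a frozen equilibrium boundary [3,4]. Two-point correlations are predicted to remain short ranged. Measurements of $\chi_{\rm SG}$ alone would therefore miss such a transition.

Whether it survives fluctuations is disputed. Moore and Drossel [5] argued that it does not. Höller and Read [6] argued that fluctuations may even create a transition of this kind in low-dimensional spin glasses in a field. Approximate mappings to the random-field Ising model [7,8] suggest, by the Imry–Ma argument [9], that it disappears for $d\le2$. Simulations of two-dimensional liquids point to $T_K=0$ [10].

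Gupta, Sharma, Vedula, Yeo and Moore [11] examined the question on a power-law ring [12]. They chose the $M=4$, $p=4$ model, whose mean-field transition is discontinuous [13]. For $\sigma=0.85$, $L\le1024$ and $0.5\le T\le0.8$ they found no transition, and they suggested that $T_K$ may vanish in three dimensions. They also saw no 1RSB signature in the fully connected model at $\sigma=0$, where one is expected. Their data thus leave open whether the transition returns at larger sizes or lower temperatures.

The closest rigorous results are the following.

- Aizenman and Wehr [14] proved that disorder rounds ordinary first-order transitions in $d\le2$. Their theorem concerns jumps in first derivatives of the free energy, and an RFOT has none.
- Arguin, Newman, Stein and Wehr [15] and Newman and Stein [16] derived volume-order lower bounds on the variance of free-energy differences between incongruent Edwards–Anderson states, with consequences in two dimensions. These concern infinite-volume states drawn from metastates.
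- Read [17] bounded the complexity of Gibbs states in a window of length $\ell$ of the power-law chain by a multiple of $\ell^{2-2\sigma}$.
- Franz [18] and Franz, Parisi and Ricci-Tersenghi [19] proved RSB at low temperature for the Ising ring. Reference [19] covers all $1/2<\sigma<1$, also in a Gaussian field, and leaves open the nature of the phase and of the transition.

We prove that amorphous order forces a divergent susceptibility when $\sigma>3/4$, and also in $d=2$. As in Refs. [9,14–16], we compare a bulk free-energy fluctuation with a boundary energy. The difficulty is that an equilibrium boundary condition is correlated with the couplings inside the cavity. We handle this by integrating by parts in the law of the couplings conditioned on two replicas. Conditional laws of this kind are used in Refs. [18,20] for upper bounds on fluctuations. Here they give a lower bound of Cramér–Rao type, in which the Fisher information is controlled by a spin-glass susceptibility.

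Section II defines the models. Section III introduces the observables and three lemmas. Section IV contains the theorems, and Sec. V discusses their scope. The longer proofs are in the appendices.

## II. Models

The rungs $x$ form a periodic lattice of side $L$ in dimension $d=1$ or $2$, with $N=L^d$. Each rung carries $M\ge3$ Ising spins. Their $n=\binom M2$ pair products are denoted by $u_{\alpha,x}$. The Hamiltonian is

$$
\mathcal H=-\sum_e J_e\phi_e,\qquad \phi_e=u_{\alpha,x}u_{\alpha',y},\qquad J_e=\sqrt{w_{xy}}\,g_e. \tag{1}
$$

The label $e$ runs over the $n^2$ couplings of each pair of distinct rungs. The $g_e$ are independent standard Gaussians, independent of the variances $w_{xy}$.

### A. Power-law fully connected interaction

Here $d=1$ and $1/2<\sigma<1$. We take $w_{xy}=C^2r_{xy}^{-2\sigma}$, where $r_{xy}=(L/\pi)\sin(\pi|x-y|/L)$ and $|x-y|$ is the distance along the ring. The constant $C$ is fixed by $\sum_yw_{xy}=M^{-3}$.

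### B. Power-law diluted interaction

On the same ring, $w_{xy}=M^{-3}$ with probability $1-\exp(-Ar_{xy}^{-2\sigma})$, and $w_{xy}=0$ otherwise. The constant $A$ sets the mean coordination number $z$, and $L>z+1$. We draw the bonds independently; the simulations of Ref. [11] also fix their total number.

### C. Square lattice

Here $d=2$, with $w_{xy}=M^{-3}$ for nearest neighbors and $w_{xy}=0$ otherwise. We write $x+1$ for the right-hand neighbor of $x$.

### D. Common properties

For $\sigma>1/2$, both $C$ and $A$ have finite positive limits as $L\to\infty$. With $[\cdot]$ denoting the disorder average, we use only the following facts.

1. The $w_{xy}\le1$ are independent and have a translation-invariant law.
2. The variance $w_{x,x+1}$ equals a constant $w_1$ with probability $p_1$ and vanishes otherwise. Both $w_1$ and $p_1$ are bounded below uniformly in $L$.
3. On the ring, $[w_{xy}]\le K|x-y|^{-2\sigma}$.

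Set $\beta=1/T$ and $\gamma=\beta\sqrt{w_1}$. Temperatures lie in an arbitrary fixed compact interval $I\subset(0,\infty)$. The positive constants $K$ and $c$ may change from line to line. They depend on $I$, $M$, $\sigma$ and $z$, but on no length.

## III. Method

We write $\langle\cdot\rangle$, Var and Cov for thermal averages, variances and covariances at fixed disorder. Superscripts $1,2$ label independent replicas, and $\mathbb E=[\langle\cdot\rangle]$.

### A. Spin-glass susceptibility

The susceptibility measured in Ref. [11] is

$$
\chi_{\rm SG}=\frac1{M^4}\sum_xG(x),\qquad G(x-y)=\sum_{\alpha,\alpha'}\big[\mathrm{Cov}(u_{\alpha,x},u_{\alpha',y})^2\big]. \tag{2}
$$

We also need its link version. Let $E_x$ be the set of $n^2$ couplings on the bond $(x,x+1)$ if that bond is present, and the empty set otherwise. Define

$$
G_{\rm l}(x-y)=\Big[\sum_{e\in E_x,\,f\in E_y}\mathrm{Cov}(\phi_e,\phi_f)^2\Big],\qquad
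\chi_{\rm l}(k)=\sum_xG_{\rm l}(x)e^{ik\cdot x},\qquad \chi_*=\max_{k\ne0}\chi_{\rm l}(k). \tag{3}
$$

Since $G_{\rm l}\ge0$, we have $\chi_*\le\chi_{\rm l}(0)$. For real weights $s_x$ with zero sum, Parseval's identity gives

$$
\sum_{x,y}s_xs_yG_{\rm l}(x-y)\le\chi_*\|s\|^2. \tag{4}
$$

### B. Point-to-set correlation and spin overlap

For a set $U$ of rungs, let $\langle\cdot\rangle_U$ be the thermal average conditioned on all spins outside $U$. Let $B(x,\ell)$ be the interval or square of radius $\ell<L/2$ centered at $x$. The point-to-set correlation is

$$
Q(\ell)=\frac1{M^2}\sum_\alpha\big[\mathrm{Var}\,\langle u_{\alpha,x}\rangle_{B(x,\ell)}\big]. \tag{5}
$$

It equals the mean overlap at $x$ between an equilibrium configuration and a copy re-equilibrated inside the cavity, minus the mean overlap of independent replicas. The link versions are

$$
V_x(U)=\Big[\sum_{e\in E_x}\mathrm{Var}\,\langle\phi_e\rangle_U\Big],\qquad Q_{\rm l}(\ell)=V_x(B(x,\ell))\le n^2 .
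$$

Conditional averages are orthogonal projections. Hence, for $U\subset U'$,

$$
V_x(U)-V_x(U')=\mathbb E\sum_{e\in E_x}\big(\langle\phi_e\rangle_U-\langle\phi_e\rangle_{U'}\big)^2\ge0. \tag{6}
$$

The function $Q$ controls the width of the distribution of the overlap $q=(NM^2)^{-1}\sum_{\alpha,x}u^1_{\alpha,x}u^2_{\alpha,x}$. For two pair variables $u$ and $u'$,

$$
\big|\mathrm{Cov}(u^1u^2,u'^1u'^2)\big|=\big|\langle uu'\rangle^2-\langle u\rangle^2\langle u'\rangle^2\big|\le2|\mathrm{Cov}(u,u')| .
$$

If $u$ is at $x$ and $u'$ is outside $B=B(x,\ell)$, then $|\mathrm{Cov}(u,u')|=|\mathrm{Cov}(\langle u\rangle_B,u')|\le(\mathrm{Var}\langle u\rangle_B)^{1/2}$. Summing over positions gives

$$
[\mathrm{Var}\,q]\le K\big(\sqrt{Q(\ell)}+\ell^d/N\big). \tag{7}
$$

We can now state precisely what is to be excluded. A sequence of systems $(T_j,L_j)$ has *amorphous order* if $Q(\ell_j)$ stays bounded away from zero for some radii $\ell_j\to\infty$.

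- An **RFOT at $T_K>0$** requires amorphous order along a sequence with $T_j\to T_K$ on which $\chi_{\rm SG}$ is bounded.
- A **stable RSB phase at $T>0$** requires that, along some $L_j\to\infty$, $[\mathrm{Var}\,q]$ stays bounded away from zero and $\chi_*$ is bounded. By Eq. (7), this implies amorphous order.

These conditions express the fact that the mean-field solution has a strictly positive Hessian on both sides of the discontinuous transition [2,6]. In the 1RSB phase the susceptibility at $k=0$ is of order $N$, because the overlap switches between its two values throughout the sample at once. This is why the second condition involves only $k\ne0$.

The first lemma relates link quantities to rung quantities. It is proved in Appendix A.

**Lemma 1.** *In all three models, $Q(\ell)\le KQ_{\rm l}(\ell)$ and $\chi_{\rm l}(0)\le K(1+\chi_{\rm SG})$.*

Both scenarios therefore imply amorphous order with bounded $\chi_*$.

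### C. Free-energy difference of two cavities

Let $Z_U(S)$ be the partition function of $U$ with the exterior frozen to the configuration $S$. It includes exactly those terms of $\mathcal H$ that involve a rung of $U$. For two equilibrium replicas, put

$$
X_U=\ln Z_U(S^1)-\ln Z_U(S^2),\qquad v_U=\beta^2n^2\sum_{x\in U,\,y\notin U}w_{xy}. \tag{8}
$$

The next lemma, proved in Appendix B, bounds $X_U$ by a boundary term.

**Lemma 2.** *Conditionally on the variances $w$, $\;\mathbb P(|X_U|>9v_U+2t)\le4e^{-t}$ for all $t\ge0$.*

For a lower bound we displace the couplings in a direction that depends on the replicas. Given real weights $s_x$, write $\Delta_e=\phi_e^1-\phi_e^2$ and define

$$
\partial_s=\sum_xs_x\sum_{e\in E_x}\Delta_e\frac{\partial}{\partial g_e},\qquad
R_s=\sum_xs_x\sum_{e\in E_x}\Delta_e\big(g_e+2\gamma\langle\phi_e\rangle\big). \tag{9}
$$

The derivative is taken at fixed $w$, $S^1$ and $S^2$.

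**Lemma 3.** *Let $F(w,g,S^1,S^2)$ be smooth in $g$ with bounded gradient. Then*

$$
\mathbb E\,\partial_sF=\mathbb E\,R_sF,\qquad
\mathbb E R_s^2\le2n^2\|s\|^2+4\gamma^2\sum_{x,y}s_xs_yG_{\rm l}(x-y). \tag{10}
$$

*Proof.* Given $w$, the logarithm of the joint density of $(g,S^1,S^2)$ is, up to a constant,

$$
-\tfrac12\sum_eg_e^2+\beta\sum_eJ_e(\phi^1_e+\phi^2_e)-2\ln Z ,
$$

where $Z$ is the full partition function. The operator $\partial_s$ annihilates the middle term, because $\Delta_e(\phi_e^1+\phi_e^2)=0$. Applied to the other two terms it gives $-R_s$. The coefficients of $\partial_s$ do not depend on $g$, and the density has Gaussian tails. Integration by parts therefore gives the first identity.

Taking $F=R_s$ in that identity, we obtain

$$
\mathbb ER_s^2=\mathbb E\sum_xs_x^2\sum_{e\in E_x}\Delta_e^2+2\gamma^2\,\mathbb E\sum_{x,y}s_xs_y\sum_{e\in E_x,\,f\in E_y}\Delta_e\Delta_f\,\mathrm{Cov}(\phi_e,\phi_f).
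$$

Now use $\langle\Delta_e\Delta_f\rangle=2\,\mathrm{Cov}(\phi_e,\phi_f)$ and $\mathrm{Var}\,\phi_e\le1$. ∎

Finally, differentiating Eq. (8) gives

$$
\partial_sX_U=\gamma\sum_{x:\ \{x,x+1\}\cap U\ne\emptyset}s_x\,h_x(U),\qquad
h_x(U)=\sum_{e\in E_x}\Delta_e\big(\langle\phi_e\rangle_U^1-\langle\phi_e\rangle^2_U\big). \tag{11}
$$

Here $|h_x(U)|\le4n^2$. Since $\mathrm{Cov}(\phi_e,\langle\phi_e\rangle_U)=\mathrm{Var}\langle\phi_e\rangle_U$, we also have

$$
\mathbb E\,h_x(U)=2V_x(U). \tag{12}
$$

## IV. Results

We begin with the ring. For an integer $1\le\ell<L/2$, take $s_x=1$ for $1\le x\le\ell$, $s_x=-1$ for $\ell<x\le2\ell$, and $s_x=0$ elsewhere. Define the susceptibility at scale $\ell$ by

$$
\tilde\chi(\ell)=\frac1{2\ell}\sum_{x,y}s_xs_yG_{\rm l}(x-y).
$$

It is nonnegative, because the entrywise square of a covariance matrix is positive semidefinite. By Eq. (4), $\tilde\chi(\ell)\le\chi_*$.

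**Theorem 1.** *Consider the fully connected or the diluted ring with $M\ge3$ and $1/2<\sigma<1$. For all $T\in I$ and $1\le\ell<L/2$,*

$$
Q(\ell)^2\le K\,\ell^{3-4\sigma}\big(1+\tilde\chi(\ell)\big)\le K'\,\ell^{3-4\sigma}\big(1+\chi_{\rm SG}\big). \tag{13}
$$

*Consequently, for $3/4<\sigma<1$ there is neither an RFOT nor a stable RSB phase at any positive temperature.*

*Proof.* Take $U=\{1,\dots,\ell\}$ and the weights above. Every bond with weight $+1$ touches $U$, and no bond with weight $-1$ does. Also $U\subset B(x,\ell)$ for every $x\in U$. Lemma 3 and Eqs. (6), (11) and (12) give

$$
\mathbb E\,R_sX_U=\mathbb E\,\partial_sX_U=2\gamma\sum_{x\in U}V_x(U)\ge2\gamma\ell\,Q_{\rm l}(\ell).
$$

Lemma 3 also gives $\mathbb ER_s^2\le4\ell\,(n^2+2\gamma^2\tilde\chi(\ell))$. By the Cauchy–Schwarz inequality,

$$
\mathbb EX_U^2\ \ge\ \frac{\gamma^2Q_{\rm l}(\ell)^2}{n^2+2\gamma^2\tilde\chi(\ell)}\;\ell . \tag{14}
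$$

For the upper bound, note that at most $2\min(r,\ell)$ pairs at distance $r$ cross the boundary of $U$. Thus

$$
[v_U]\le K\sum_{r\ge1}\min(r,\ell)\,r^{-2\sigma}\le K\ell^{2-2\sigma}.
$$

The $w_{xy}$ are independent and at most $1$, so $[v_U^2]\le[v_U]^2+\beta^2n^2[v_U]$. Lemma 2 then yields

$$
\mathbb EX_U^2\le K(1+[v_U^2])\le K\ell^{4-4\sigma}. \tag{15}
$$

Equations (14) and (15), together with Lemma 1, give Eq. (13). If $\sigma>3/4$ and $\chi_*$ is bounded, Eq. (13) forces $Q(\ell_j)\to0$ whenever $\ell_j\to\infty$. Since $I$ is arbitrary, this excludes both scenarios at every positive temperature. ∎

The theorem has two quantitative consequences for $\sigma>3/4$.

First, define the point-to-set length $\xi_{\rm PS}$ as the largest $\ell$ with $Q(\ell)\ge\delta$, for a fixed threshold $\delta>0$. Then

$$
\xi_{\rm PS}\le K\left(\frac{1+\chi_{\rm SG}}{\delta^2}\right)^{1/(4\sigma-3)}. \tag{16}
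$$

At $\sigma=0.85$ the exponent is $5/2$. The static glass length cannot diverge unless the susceptibility measured in Ref. [11] diverges too.

Second, suppose that replica symmetry is broken, with $[\mathrm{Var}\,q]\ge v>0$. Equation (7) gives $Q(\ell)\ge cv^2$ for $\ell\le cvL$. Hence

$$
1+\tilde\chi(\ell)\ge c\,v^4\,\ell^{4\sigma-3}\qquad(1\le\ell\le cvL). \tag{17}
$$

Any RSB phase must therefore have soft modes, with $\chi_*$ growing at least as $L^{4\sigma-3}$.

On the square lattice, the bulk fluctuation and the boundary energy of a cavity of side $\ell$ are both of order $\ell$, so a single cavity gives no contradiction. Summing over all the modes of a large cavity gains a logarithm, as in the Mermin–Wagner argument [21]. This is done in Appendix C.

**Theorem 2.** *Consider the square-lattice model with $M\ge3$. Let $T_j\in I$, let $\ell_j\to\infty$ with $\ell_j<L_j/2$, and suppose that $\chi_*$ or $\chi_{\rm SG}$ is bounded along the sequence. Then $Q(\ell_j)\to0$. Consequently there is neither an RFOT nor a stable RSB phase at any positive temperature.*

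Last, we apply the inequality to a model where RSB is known to occur. Consider the Ising ring with Gaussian couplings of variance $|x-y|^{-2\sigma}$ and independent centered Gaussian fields of standard deviation $H$. Theorem 1 of Ref. [19] implies the following. For each $1/2<\sigma<1$ and $H\ge0$ there are $a,T_0,L_0>0$ such that

$$
\big[\langle q^2\rangle-\langle|q|\rangle^2\big]\ge aT/8\qquad(0<T\le T_0,\ L\ge L_0). \tag{18}
$$

For this model, $\chi_{\rm SG}(k)$ denotes the Fourier transform of $[\mathrm{Cov}(S_0,S_x)^2]$.

**Corollary.** *Let $3/4<\sigma<1$ and $H>0$. The Ising ring has no RFOT at positive temperature. For each $0<T\le T_0$ there is $c>0$ such that, for all large $L$,*

$$
\max_{k\ne0}\chi_{\rm SG}(k)\ge cL^{4\sigma-3}.
$$

*In particular, its low-temperature phase is not a stable 1RSB phase.*

*Proof.* Let $E_x$ consist of the field term at $x$, with $\phi=S_x$, $n=1$ and $\gamma=\beta H$. The link quantities are then the usual spin quantities, and Lemma 1 is not needed. The proofs of Lemmas 2 and 3 are unchanged, and the sum in Eq. (11) runs over $x\in U$. Hence Eqs. (7), (13) and (17) hold. Since $|\langle q\rangle|\le\langle|q|\rangle$, Eq. (18) allows $v=aT/8$ in Eq. (17). Take $\ell$ proportional to $L$. ∎

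For this model, the corollary rules out a transition with finite susceptibility of the kind proposed in Ref. [6]. It also shows that the susceptibility factor in Eq. (13) is necessary there, because $Q(\ell)$ does not decay at low temperature.

## V. Summary and Conclusion

Reference [11] found no 1RSB transition at $\sigma=0.85$ for one value of $M$, one coordination number, and a finite range of sizes and temperatures. We have proved that the discontinuous transition of mean-field theory, and the stable 1RSB phase below it, are absent in the thermodynamic limit. The result holds for all $3/4<\sigma<1$, all $M\ge3$, all $z$ and all $T>0$, for both versions of the ring. It also holds on the square lattice.

Three limitations should be stated. We do not exclude a transition at which the susceptibility diverges, or an RSB phase with soft modes, whether it has one step or many; Eq. (18) shows that such a phase exists in a closely related model. We exclude nothing for $\sigma\le3/4$. The constants have not been optimized for comparison with simulations.

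The proof also bears on the use of $\sigma=0.85$ as a proxy for three dimensions. It works because the boundary energy $\ell^{2-2\sigma}$ is smaller than the square root of the volume, which is false on the cubic lattice. As a heuristic, matching the exponent $2-2\sigma$ to $(d-1)/d$ gives $d=1/(2\sigma-1)$, or about $1.4$ at $\sigma=0.85$. A related threshold for the long-range random-field model is discussed in Ref. [22]. The absence of an RFOT at $\sigma=0.85$ thus has a cause that does not operate in three dimensions. Simulations aimed at $d=3$ would be more informative at $\sigma<3/4$.

## Appendix A: Comparison of rung and link correlations

We prove Lemma 1. Let $\Omega$ be the set of states of two neighboring rungs, where states that differ by reversing a whole rung are identified. The rung variables $u$ separate the points of $\Omega$.

**A combinatorial fact.** *If $a,b,b'\in\Omega$ with $b\ne a$ and $b'\ne a$, then some link variable of the bond satisfies $\phi_e(b)=\phi_e(b')=-\phi_e(a)$.*

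Choose representatives of the three states. Give each spin $i$ a label $\theta_i\in\mathbb Z_2^2$, whose two components record whether it differs between $a$ and $b$, and between $a$ and $b'$. Let $\Theta$ and $\Theta'$ be the sets of sums $\theta_i+\theta_{i'}$, $i\ne i'$, on the first and the second rung. We must show that $(1,1)\in\Theta+\Theta'$.

If the labels on a rung take at least three values, its set contains all three nonzero vectors. Otherwise two labels coincide, since $M\ge3$, and its set is a subgroup. There are three cases.

- If both rungs are of the first kind, use $(1,0)+(0,1)$.
- If exactly one is, use $(1,1)+(0,0)$.
- If neither is, $\Theta+\Theta'$ is a subgroup. Neither coordinate vanishes identically on it, because $b\ne a$ and $b'\ne a$. Every such subgroup contains $(1,1)$.

This proves the fact. Taking $b=b'$ shows that the link variables also separate the points of $\Omega$.

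**A norm equivalence.** With sums over the $n^2$ couplings of the bond, put

$$
y(a)=\exp\Big(\gamma\sum_eg_e\phi_e(a)\Big),\qquad \omega=\exp\Big(\gamma\sum_e|g_e|\Big),
$$

so that $\omega^{-1}\le y(a)\le\omega$. Order $\Omega$. For a pair $\pi=(a,a')$ with $a<a'$, write $y_\pi=y(a)y(a')$ and $\delta_\pi f=f(a)-f(a')$.

Distinct pairs have distinct vectors $\phi(a)+\phi(a')$. Indeed, if $a\notin\{b,b'\}$, the fact gives an $e$ with $\phi_e(b)+\phi_e(b')=-2\phi_e(a)$, whereas $\phi_e(a)+\phi_e(a')$ is $0$ or $2\phi_e(a)$.

The $y_\pi$ are thus exponentials of distinct linear forms in $g$, and are linearly independent. Let $\mathbb E_g$ denote the average over the couplings of the bond. The Gram matrix $\mathbb E_g(\omega^{-4}y_\pi y_{\pi'})$ is positive definite and continuous in $\gamma$. Uniformly for $T\in I$ and for all real $t_\pi$, it follows that

$$
c\sum_\pi t_\pi^2\le\mathbb E_g\,\omega^{-4}\Big(\sum_\pi t_\pi y_\pi\Big)^2\le\mathbb E_g\,\omega^{4}\Big(\sum_\pi t_\pi y_\pi\Big)^2\le K\sum_\pi t_\pi^2. \tag{A1}
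$$

**Point-to-set correlations.** Let $P$ be the Gibbs measure with the bond $(x,x+1)$ removed. It is independent of the disorder on that bond. Let $\tau$ be the configuration outside $B=B(x,\ell)$, and define

$$
\zeta_\tau=\sum_aP(a|\tau)y(a),\qquad \zeta=\sum_\tau P(\tau)\zeta_\tau,\qquad
D_\pi^{\tau\tau'}=P(a|\tau)P(a'|\tau')-P(a'|\tau)P(a|\tau').
$$

Restore the bond, and write a variance as half the mean square difference of two independent copies. For any function $f$ on $\Omega$ this gives

$$
\mathrm{Var}\langle f\rangle_B=\frac12\sum_{\tau,\tau'}\frac{P(\tau)P(\tau')}{\zeta^2\zeta_\tau\zeta_{\tau'}}\Big(\sum_\pi D^{\tau\tau'}_\pi\,\delta_\pi f\;y_\pi\Big)^2 .
$$

The denominator lies between $\omega^{-4}$ and $\omega^4$. Set $\mathcal D=\sum_{\tau,\tau'}P(\tau)P(\tau')\sum_\pi(D_\pi^{\tau\tau'})^2$.

For rung variables, the upper bound in Eq. (A1) gives $\mathbb E_g\mathrm{Var}\langle u\rangle_B\le K\mathcal D$. The same bound holds when the bond is absent and $y=1$. Hence $Q(\ell)\le K[\mathcal D]$.

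For link variables, $\sum_e(\delta_\pi\phi_e)^2\ge4$ for every $\pi$. The lower bound in Eq. (A1) then gives $Q_{\rm l}(\ell)\ge cp_1[\mathcal D]$. This proves the first inequality of the lemma.

**Susceptibilities.** For $x\ne x'$, remove both bonds $(x,x+1)$ and $(x',x'+1)$. Let $P(a,b)$ be the resulting joint law of their states. For $\pi=(a,a')$ and $\pi'=(b,b')$ put

$$
D_{\pi\pi'}=P(a,b)P(a',b')-P(a,b')P(a',b),\qquad \mathcal D'=\sum_{\pi,\pi'}D_{\pi\pi'}^2 .
$$

With both bonds restored, and $y'$, $\omega'$ referring to the second,

$$
\mathrm{Cov}(f,f')=\zeta^{-2}\sum_{\pi,\pi'}D_{\pi\pi'}\,\delta_\pi f\,\delta_{\pi'}f'\,y_\pi y'_{\pi'},\qquad \zeta=\sum_{a,b}P(a,b)y(a)y'(b).
$$

Here $(\omega\omega')^{-1}\le\zeta\le\omega\omega'$. The two bonds have independent couplings. Their Gram matrix is therefore a tensor product, and Eq. (A1) extends to the functions $y_\pi y'_{\pi'}$.

Apply its upper bound to link variables and its lower bound to rung variables. This yields

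$$
G_{\rm l}(x-x')\le K[\mathcal D'],\qquad
\sum_{x_1\in\{x,x+1\}}\ \sum_{x_2\in\{x',x'+1\}}G(x_1-x_2)\ge cp_1^2[\mathcal D'] .
$$

Summing over $x'\ne x$ and using $G_{\rm l}(0)\le n^4$ proves the second inequality. ∎

## Appendix B: The boundary estimate

We prove Lemma 2. Condition on $w$ and on all couplings that do not cross the boundary of $U$. In this appendix $[\cdot]$ averages the remaining couplings.

Let $\nu=\nu_{\rm in}\otimes\nu_{\rm out}$ be the Gibbs measure without the crossing couplings, and let $W=\beta\sum_{e\ {\rm crossing}}J_e\phi_e$. For each fixed configuration, $W$ is a centered Gaussian of variance $v_U$. Put

$$
F=\ln\nu_{\rm in}(e^W),
$$

which is a function of the exterior spins. Then $X_U=F(S^1)-F(S^2)$. In the full system the exterior spins have the law $\nu_{\rm out}\,e^F/\nu(e^W)$. Jensen's inequality gives

$$
\langle e^{-F}\rangle=\frac1{\nu(e^W)}\le\nu(e^{-W}),\qquad
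\langle e^{F}\rangle=\frac{\nu_{\rm out}(e^{2F})}{\nu(e^W)}\le\nu(e^{2W})\,\nu(e^{-W}).
$$

For any two configurations, $2W(S)-W(S')$ has variance at most $9v_U$. Thus $[\langle e^{|F|}\rangle]\le2e^{9v_U/2}$. Markov's inequality gives $\mathbb P(|F|>9v_U/2+t)\le2e^{-t}$, and a union bound over the two replicas completes the proof. ∎

## Appendix C: The square lattice

We prove Theorem 2 by contradiction. By Lemma 1, after passing to a subsequence we may assume

$$
\chi_*\le\bar\chi,\qquad Q_{\rm l}(\ell_j)\ge\delta>0,\qquad \gamma_j\to\gamma>0 .
$$

Fix an integer $m\ge2$. In Steps 1–3 the error terms may depend on $m$.

**Step 1: choice of scale.** Let $t=t_j$ be the largest integer with $t^{2t}\le\ell_j$, so that $t\to\infty$. The function $Q_{\rm l}$ is nonincreasing and takes values in $[0,n^2]$. Hence one of the radii $r=1,t^2,\dots,t^{2t-2}$ satisfies

$$
Q_{\rm l}(r)-Q_{\rm l}(t^2r)\le n^2/t .
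$$

Take an $m\times m$ array of square cells $\Lambda_i$ of side $\rho=tr$. For $t\ge m$, the array has side at most $t^2r\le\ell_j$. From now on $U$ ranges over unions of cells, and $|\partial U|$ is the perimeter of $U$ in units of $\rho$.

Let $\Lambda_i\subset U$. All but a fraction $4/t$ of the rungs $x\in\Lambda_i$ satisfy $B(x,r)\subset\Lambda_i\subset U\subset B(x,t^2r)$. For these rungs, Eq. (6) and the Cauchy–Schwarz inequality give

$$
\mathbb E|h_x(U)-h_x(\Lambda_i)|\le4n\sqrt{V_x(\Lambda_i)-V_x(U)}\le4n^2/\sqrt t . \tag{C1}
$$

**Step 2: derivatives.** Define

$$
\xi_U=X_U/\rho,\qquad \xi_i=\xi_{\Lambda_i},\qquad Y_U=\xi_U-\sum_{\Lambda_i\subset U}\xi_i .
$$

The vector $Y=(Y_U)$ measures how far the cavity free energies are from being additive.

Let $\psi$ be a function on the cells with $\sum_i\psi_i=0$ and $\sum_i\psi_i^2=1$. Take $s_x=\psi_i/\rho$ on $\Lambda_i$ and $s_x=0$ outside the array, and write $R_\psi=R_s$. Then $\sum_xs_x=0$ and $\|s\|=1$.

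Only $O(\rho)$ bonds $(x,x+1)$ touch $U$ with $x\notin U$. Equation (11) therefore gives

$$
\partial_s\xi_U=\frac{\gamma_j}{\rho^2}\sum_{\Lambda_i\subset U}\psi_i\sum_{x\in\Lambda_i}h_x(U)+O(1/\rho).
$$

By Eq. (C1) and the bound $|h_x|\le4n^2$,

$$
\mathbb E|\partial_sY_U|\to0 . \tag{C2}
$$

For $x\in\Lambda_i$ we have $V_x(\Lambda_i)\ge Q_{\rm l}(\ell_j)\ge\delta$. Hence Lemma 3 and Eq. (12) give

$$
\mathbb E\Big(R_\psi\sum_i\psi_i\xi_i\Big)=\sum_i\psi_i\,\mathbb E\,\partial_s\xi_i\ge2\gamma_j\delta-O(1/\rho). \tag{C3}
$$

**Step 3: the limit $j\to\infty$.** The lattice Laplacian on the array of cells, with zero boundary values, has the orthonormal eigenfunctions

$$
\psi^k_i=\frac2{m+1}\sin\frac{\pi k_1i_1}{m+1}\,\sin\frac{\pi k_2i_2}{m+1},\qquad 1\le k_1,k_2\le m .
$$

The corresponding eigenvalues of the form $\|\nabla f\|_2^2$ satisfy $0<\lambda_k\le\pi^2|k|^2/(m+1)^2$. When $k_1$ is even, $\psi^k$ has zero sum. For these modes write $R_k=R_{\psi^k}$.

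Since $v_U=\gamma_j^2n^2\rho|\partial U|$, Lemma 2 bounds the fourth moments of the $\xi_U$. Equations (4) and (10) bound the second moments of the $R_k$. The finite vector $(\xi_U,R_k)$ therefore converges in law along a subsequence. The products $R_k\xi_i$ are bounded in $L^{4/3}$, so their expectations converge too.

Keep the same symbols for the limit, and put $\kappa=9\gamma^2n^2$ and $\Gamma=2n^2+4\gamma^2\bar\chi$. The limit has four properties.

1. $|\xi_U|\le\kappa|\partial U|$ almost surely, by Lemma 2 and $\rho\to\infty$.
2. $\mathbb ER_k^2\le\Gamma$, by Eqs. (4) and (10).
3. $\mathbb E\big(R_k\sum_i\psi^k_i\xi_i\big)\ge2\gamma\delta$, by Eq. (C3).
4. $\mathbb E(R_k\,|\,Y)=0$.

For the last property, let $\Phi$ be smooth with compact support. Before the limit, Lemma 3 and Eq. (C2) give $\mathbb E\,R_k\Phi(Y)=\mathbb E\,\partial_s\Phi(Y)\to0$. The $R_k$ are uniformly integrable, so $\mathbb E\,R_k\Phi(Y)=0$ in the limit, for every such $\Phi$.

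**Step 4: summing over modes.** Define the additive field

$$
\eta_i=\xi_i-\mathbb E(\xi_i\,|\,Y),\qquad \eta(f)=\sum_if_i\eta_i .
$$

Properties 3 and 4 give $\mathbb E\,R_k\eta(\psi^k)\ge2\gamma\delta$. By property 2,

$$
\mathbb E\,\eta(\psi^k)^2\ge4\gamma^2\delta^2/\Gamma\qquad(k_1\text{ even}). \tag{C4}
$$

On the other hand, $Y_U$ is a component of $Y$, so $\eta(\mathbf 1_U)=\xi_U-\mathbb E(\xi_U\,|\,Y)$. Property 1 then gives, almost surely, $|\eta(\mathbf 1_U)|\le2\kappa|\partial U|$ for all $U$.

Extend any function $f$ on the cells by zero, and write $f=\int_0^\infty(\mathbf 1_{f>\tau}-\mathbf 1_{f<-\tau})\,d\tau$. The perimeters of these level sets integrate to $\|\nabla f\|_1$. The array has $2m(m+1)$ cell edges, so

$$
|\eta(f)|\le2\kappa\|\nabla f\|_1\le2\kappa\sqrt{2m(m+1)}\,\|\nabla f\|_2 .
$$

This holds for all $f$ simultaneously. We may therefore choose $f=\sum_k\eta(\psi^k)\psi^k/\lambda_k$, for which $\eta(f)=\|\nabla f\|_2^2=\sum_k\eta(\psi^k)^2/\lambda_k$. It follows that

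$$
\sum_k\frac{\eta(\psi^k)^2}{\lambda_k}\le8\kappa^2m(m+1).
$$

Taking expectations, and using Eq. (C4) and the bound on $\lambda_k$, we obtain

$$
\delta^2\sum_{\substack{1\le k_1,k_2\le m\\ k_1\ {\rm even}}}\frac1{k_1^2+k_2^2}\ \le\ \frac{2\pi^2\kappa^2\Gamma}{\gamma^2}.
$$

The left side grows as $\ln m$, and the right side does not depend on $m$. For large $m$ this is a contradiction. ∎
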